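\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Extension-Closed Subcategories over String Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indecomposable modules over a string algebra have long been known, and several special kinds of subcategories have been classified, mostly for gentle algebras. In this paper we classify all subcategories of finite dimensional modules that are closed under extensions and direct summands, for every string algebra over every field. They correspond to closed invariant sets of lines in the universal cover of the quiver that are stable under smoothing crossings, together with sets of band parameters. A band in such a set which has crossings in both directions carries all parameters, while no new parameter is ever created on the other bands.

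As an application we determine the extension closure of an arbitrary class of modules. We also show that membership in the extension closure of finitely many string and band modules can be decided in polynomial time.
\end{abstract}

\maketitle

\parskip6pt
\parindent0pt

\section{Introduction}

A basic question about a collection of modules is which other modules can be built from it by forming extensions and taking direct summands. Equivalently, one asks for a classification of the subcategories closed under these two operations. Following \cite{T}, we call them \emph{extension-closed}. Torsion classes, torsion-free classes, wide subcategories, resolving subcategories and the two halves of a cotorsion pair are all extension-closed. Each of these has an additional closure property, and its study usually relies on that property.

String algebras are a natural class of representation-infinite algebras for which to ask this question. They include the gentle algebras and the Gelfand--Ponomarev algebra $k[x,y]/(xy)$. Their indecomposable modules are the string and band modules \cite{GP,BR,CB2}, and the morphisms between these were determined in \cite{CB1,K}. Short exact sequences arising from overlapping strings were constructed in \cite{S}. For Jacobian algebras of unpunctured surfaces, \c{C}anak\c{c}\i{} and Schroll interpreted them as smoothings of crossings \cite{CS}. Bases of extension spaces over gentle algebras are given in \cite{BDMTY,CPS}.

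Less is known about subcategories. Chan and Demonet classified the torsion classes of gentle algebras by maximal non-crossing sets of infinite strings, with sets of parameters attached to the periodic ones \cite{CD}. Resolving subcategories have been described for gentle algebras whose quiver is a tree \cite{DS1,DS2}, and thick subcategories of derived categories of gentle algebras are studied in \cite{P}. For linearly oriented quivers of type $A$, subcategories with various closure properties are counted in \cite{KS}, and the number of extension-closed ones is the subject of \cite{M}. To our knowledge, the extension-closed subcategories have not been classified for any string algebra with infinitely many bands.

Knowing bases of extension spaces does not settle the problem. One has to control arbitrary linear combinations of basis elements, between modules with arbitrarily many summands. Such extensions can create band modules out of string modules, and they can change the parameters of band modules.

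Here we solve the problem for all string algebras $\Lambda=kQ/I$, finite dimensional or not, over an arbitrary field $k$. We work in the universal cover $T$ of $Q$, which is a tree. Strings and bands lift to finite and periodic \emph{lines} in $T$. There is a directed notion of one line \emph{crossing} another, and \emph{smoothing} a crossing produces one or two new lines. We call a set of lines \emph{saturated} if it is closed under deck transformations, limits and smoothing. A periodic line in a saturated set $\cL$ is \emph{interior} if it crosses some line of $\cL$ and is also crossed by some line of $\cL$.

{\bf Theorem~\ref{Main}} {\it The extension-closed subcategories of $\md\Lambda$ are in bijection with the pairs $(\cL,\cP)$, where $\cL$ is a saturated set of lines and $\cP$ assigns a set of parameters to each band in $\cL$, such that

(1) interior bands are assigned all parameters;

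(2) the finite lines of $\cL$, together with the periodic lines having at least one parameter, are dense in $\cL$.

The subcategory attached to $(\cL,\cP)$ consists of the modules whose strings and bands lie in $\cL$ and whose band parameters lie in $\cP$.}

For a class $\cS$ of modules, let $\langle\cS\rangle$ be the smallest extension-closed subcategory containing $\cS$. Let $\cL(\cS)$ be the smallest saturated set containing the lines of the modules in $\cS$.

{\bf Corollary~\ref{Closure}} {\it A string module lies in $\langle\cS\rangle$ if and only if its lines arise from those of $\cS$ by finitely many smoothings. A band module lies in $\langle\cS\rangle$ if and only if its band is interior in $\cL(\cS)$, or the same band with the same parameter already occurs in $\cS$.}

The modules in $\langle\cS\rangle$ are the direct summands of modules filtered by $\cS$. Since there is no obvious bound on the length of the filtration, it is not clear at the outset that membership is decidable. We reduce it to a finite computation near a single line.

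{\bf Theorem~\ref{Algorithm}} {\it Given a string algebra, a finite list $\cS$ of string and band modules and a string or band module $X$, one can decide whether $X\in\langle\cS\rangle$ in polynomial time, apart from comparing the parameter of $X$ with those in $\cS$.}

The only substantial result we quote is the classification of indecomposable modules. Our crossings and smoothings adapt those of \cite{S,CS} to infinite lines and to relations of arbitrary length. Treating band modules through periodic lines in a covering goes back to \cite{DoS}, and the use of infinite strings with parameter sets as classifying data is due to \cite{CD}.

\section{Background on string algebras and their coverings}

We fix a field $k$. Arrows are composed from left to right, and an arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$.

\subsection{String algebras}

\begin{Definition}
Let $Q$ be a finite connected quiver. Let $I$ be an ideal of $kQ$ generated by finitely many paths of length at least two, called \emph{relations}. Then $\Lambda=kQ/I$ is a \emph{string algebra} if

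(S1) every vertex has at most two incoming and at most two outgoing arrows;

(S2) every arrow $\alpha$ admits at most one path $\alpha\gamma\notin I$ and at most one path $\gamma\alpha\notin I$ of length two.
\end{Definition}

We fix such an algebra and an upper bound $r\geq 2$ for the lengths of its relations. We write $\md\Lambda$ for the category of finite dimensional representations of $Q$ satisfying the relations. Subcategories are full, contain $0$ and are closed under isomorphisms.

\subsection{Lines in the universal cover}

Let $T\to Q$ be the universal cover and $G$ its group of deck transformations. Then $T$ is a tree, and $G$ is a free group acting freely on it. Connected subquivers of $T$ are full, and the intersection of two of them is connected or empty. The \emph{relations} of $T$ are the lifts of those of $Q$. An arrow is \emph{adjacent} to a subquiver if exactly one of its endpoints lies in it.

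By (S1) and (S2), the arrows at a vertex of $T$ can be divided into two possibly empty \emph{sides} with the following property. A side with more than one element consists of one incoming and one outgoing arrow, and their composite is a relation. This is the usual choice of signs \cite{BR}. We fix such a division at every vertex.

\begin{Definition}
A \emph{line} is a non-empty connected subquiver of $T$ containing no relation. An \emph{end} of a line $u$ is a side, at a vertex of $u$, which contains no arrow of $u$.
\end{Definition}

A line uses at most one arrow of each side. Hence its underlying graph is a finite, half-infinite or doubly infinite path, and it has two ends, one end or no end, respectively. In particular a single vertex has two ends. If two lines $\ell$ and $m$ meet, then $u=\ell\cap m$ is a line, and we have the following.

$(*)$ Every arrow of $\ell$ or $m$ adjacent to $u$ belongs to an end of $u$. If an end of $u$ contains an arrow of $\ell$ and an arrow of $m$, then one of them points towards $u$, the other points away from $u$, and their composite is a relation.

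Lines $\ell_i$ \emph{converge} to a line $\ell$ if for every finite subquiver $B$ we have $\ell_i\cap B=\ell\cap B$ for large $i$. The words `closed' and `dense' refer to this topology. Finite lines are isolated points.

A line $\beta$ is \emph{periodic} if its stabiliser $G_\beta$ is non-trivial. In that case $\beta$ is doubly infinite and $G_\beta$ is generated by a translation $\sigma$ along $\beta$, whose length is the \emph{period}. A non-trivial element of $G$ stabilises at most one line, namely its axis. Thus $G_\beta$ acts freely on the lines other than $\beta$.

\subsection{String and band modules}

Representations of $T$ are assumed to satisfy the relations and to be finite dimensional at each vertex. For a line $\ell$, let $k[\ell]$ be the representation with $k$ at the vertices of $\ell$, identity maps on its arrows, and zero elsewhere. A morphism $k[\ell]\to k[m]$ is given by a single scalar on $\ell\cap m$, so $\dim\Hom(k[\ell],k[m])\leq 1$.

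The pull-back $X\mapsto\widetilde X$ identifies $\md\Lambda$ with the category of $G$-equivariant representations of $T$. The $G$-orbits of finite lines are the strings, and the $G$-orbits of periodic lines are the bands. For a finite line $\ell$, the \emph{string module} $M(\ell)$ has pull-back $\bigoplus_{g\in G}k[g\ell]$.

For a periodic line $\beta$, put $R_\beta=kG_\beta=k[\sigma,\sigma^{-1}]$. For a finite dimensional $R_\beta$-module $V$, let $M(\beta,V)$ be the module with pull-back $\bigoplus_{g\in G/G_\beta}g(k[\beta]\otimes V)$, where $G_\beta$ acts diagonally on $k[\beta]\otimes V$. This construction is exact in $V$. A \emph{parameter} for $\beta$ is a maximal ideal $\p$ of $R_\beta$. Conjugation by $g$ identifies the parameters for $\beta$ with those for $g\beta$. The \emph{band modules} are the modules $M(\beta,R_\beta/\p^n)$ with $n\geq1$.

\begin{Theorem}[{\cite{BR}, \cite[Theorems 1.1 and 1.2]{CB2}}]
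The indecomposable objects of $\md\Lambda$ are the string modules and the band modules. Two of them are isomorphic if and only if their defining data are conjugate under $G$.
\end{Theorem}

Consequently every $X\in\md\Lambda$ has a decomposition
\begin{equation}\label{Decomposition}
\widetilde X=\bigoplus_\ell k[\ell]\otimes X(\ell),
\end{equation}
where the $X(\ell)$ are finite dimensional vector spaces and $g\in G$ acts by isomorphisms $X(\ell)\to X(g\ell)$. The \emph{lines of $X$} are those with $X(\ell)\neq0$. They are finite or periodic, and only finitely many of them pass through any vertex. The \emph{parameters of $X$ at $\beta$} are the $\p$ with $X(\beta)/\p X(\beta)\neq0$.

We regard the restriction of a representation to a connected subquiver as a representation of $T$, extended by zero.

\begin{Lemma}\label{Detect}
Let $\beta$ be periodic and $X\in\md\Lambda$. Let $U$ be one of the $R_\beta$-modules
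$$\Hom(\widetilde X,k[\beta]),\qquad \Hom(k[\beta],\widetilde X),\qquad \Hom(k[\beta],\widetilde X|_\beta),$$
where $\sigma$ acts by $f\mapsto\sigma^{-1}f\sigma$ on the first and by $f\mapsto\sigma f\sigma^{-1}$ on the other two. Then $\p$ is a parameter of $X$ at $\beta$ if and only if $U/\p U\neq0$.
\end{Lemma}

{\it Proof:} The sum (\ref{Decomposition}) is finite at each vertex, so it is also a product. Hence $U$ is a product indexed by lines. The factor indexed by $\beta$ is $X(\beta)$ or its dual, and these have the same annihilator. The other lines are permuted freely by $G_\beta$. Their factors therefore form a product of copies of $k^\Z$, on which $\sigma$ acts by the shift. Multiplication by a non-zero Laurent polynomial is surjective on $k^\Z$, since a preimage can be found recursively in both directions. As $\p$ is principal, these factors do not contribute to $U/\p U$. \hfill$\Box$

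\subsection{Cocycles}

Let $M,N$ be representations of $T$. A family $c$ of linear maps $c_\alpha\colon M_{s(\alpha)}\to N_{t(\alpha)}$ defines maps
$$(x,y)\longmapsto(M_\alpha x,\;N_\alpha y+c_\alpha x)$$
between the spaces $M_v\oplus N_v$. We call $c$ a \emph{cocycle} if these maps satisfy the relations, which is a linear condition on $c$. We then obtain an extension of $M$ by $N$, that is, one with subobject $N$ and quotient $M$. The space $\Ext^1(M,N)$ consists of the cocycles modulo the coboundaries $f_{t(\alpha)}M_\alpha-N_\alpha f_{s(\alpha)}$. The \emph{support} of $c$ is the set of arrows with $c_\alpha\neq0$. This description shows that $\Ext^1$ takes a direct sum which is finite at each vertex, in either variable, to a product.

\section{Extensions in the universal cover}

In this section we compute the extensions between two lines. We then show that they account for all iterated extensions of finitely many lines.

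\subsection{Crossing lines}

\begin{Definition}\label{Crossing}
A line $\ell$ \emph{crosses} a line $m$ in each of the following two situations.

(1) The intersection $u=\ell\cap m$ is finite and non-empty, and the conditions below hold. Label the ends of $u$ by $-$ and $+$, and write $\ell=\ell^-u\,\ell^+$ and $m=m^-u\,m^+$, where $\ell^\pm$ and $m^\pm$ are the possibly empty parts attached at these ends.
\begin{itemize}
\item[(a)] Each end of $u$ contains an arrow of $\ell$ or of $m$.
\item[(b)] The arrows of $\ell$ adjacent to $u$ point towards $u$, and the arrows of $m$ adjacent to $u$ point away from $u$.
\item[(c)] Both $\ell^-u\,m^+$ and $m^-u\,\ell^+$ are lines.
\end{itemize}
Then $\ell$ crosses $m$ \emph{in the overlap $u$}, and the \emph{smoothing} consists of the two lines in (c).

(2) The lines are disjoint, and there is an arrow $\alpha$ from $\ell$ to $m$ such that $\ell\cup\alpha\cup m$ is a line. Then $\ell$ crosses $m$ \emph{in the arrow $\alpha$}, and the \emph{smoothing} consists of this one line.
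\end{Definition}

\begin{Remark}\label{Long}
(1) For the algebras considered in \cite{CS}, these correspond to the crossings in a module and in an arrow defined there. By Proposition~\ref{ExtLines} below, the definition does not depend on the choice of sides.

(2) A relation in $\ell^-u\,m^+$ or in $m^-u\,\ell^+$ lies in neither $\ell$ nor $m$. So it contains $u$ and an arrow at each end of $u$. In particular, (c) is automatic if $u$ has at least $r$ vertices.

(3) A doubly infinite line has no end, so all its crossings are in overlaps.
\end{Remark}

\begin{Lemma}\label{Local}
Suppose that $\ell$ crosses $m$. If lines $\ell'$ and $m'$ agree with $\ell$ and $m$ within distance $r$ of the overlap or arrow, then $\ell'$ crosses $m'$ in the same overlap or arrow. In particular, if $\ell_i\to\ell$ and $m_i\to m$, then $\ell_i$ crosses $m_i$ for large $i$, and the smoothings converge to the smoothing of $\ell$ and $m$.
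\end{Lemma}

{\it Proof:} For an overlap $u$, the intersection $\ell'\cap m'$ is connected and contains no arrow adjacent to $u$, so it equals $u$. Conditions (a) and (b) are unchanged, and (c) holds by Remark~\ref{Long}(2). For an arrow $\alpha$, the lines $\ell'$ and $m'$ lie in different components of $T\setminus\{\alpha\}$. A relation in $\ell'\cup\alpha\cup m'$ would contain $\alpha$, and so would lie in $\ell\cup\alpha\cup m$. The last assertion follows from the form of the smoothing. \hfill$\Box$

\subsection{Smoothing and iterated extensions}

\begin{Proposition}\label{ExtLines}
We have $\Ext^1(k[\ell],k[m])\neq0$ if and only if $\ell$ crosses $m$. In that case the space is spanned by a single cocycle of finite support. The middle term of every non-split extension is $\bigoplus k[n]$, where $n$ runs through the smoothing.
\end{Proposition}

{\it Proof:} A cocycle consists of one scalar for each arrow from a vertex of $\ell$ to a vertex of $m$. If $\ell$ and $m$ are disjoint, there is at most one such arrow $\alpha$, and all coboundaries vanish. A non-zero scalar on $\alpha$ is a cocycle exactly when $\ell\cup\alpha\cup m$ contains no relation. The middle term is then $k[\ell\cup\alpha\cup m]$.

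Now suppose that $u=\ell\cap m$ is non-empty. Since $\ell\cup m$ is full, the relevant arrows are of three kinds: the arrows of $u$, the arrows of $\ell$ adjacent to $u$ which point towards it (\emph{entering} arrows), and the arrows of $m$ adjacent to $u$ which point away from it (\emph{leaving} arrows). As $u$ is a tree, we may subtract a coboundary and assume that the cocycle $c$ vanishes on the arrows of $u$. The coboundaries with this property are the multiples of the one with value $1$ on the entering arrows and $-1$ on the leaving arrows.

Call an end of $u$ \emph{active} if it contains an entering or a leaving arrow. If it contains both an entering arrow $\alpha$ and a leaving arrow $\gamma$, then $\alpha\gamma$ is a relation by $(*)$, which forces $c_\alpha+c_\gamma=0$. Thus $c$ is given by one scalar $\lambda$ for each active end, with value $\lambda$ on the entering arrow and $-\lambda$ on the leaving arrow. It is a coboundary exactly when these scalars coincide.

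A non-zero class therefore requires two active ends. By $(*)$, this means that $u$ is finite and that (a) and (b) hold. We may then normalise $c$ so that its scalars are $0$ at the end $-$ and $\lambda\neq0$ at the end $+$.

Let $x_v$ and $y_v$ be the basis vectors of $k[\ell]$ and $k[m]$. Consider the two families
\begin{align*}
&x_v\ \ (v\in\ell^-), && x_v\ \ (v\in u), && -\lambda y_v\ \ (v\in m^+);\\
&\lambda y_v\ \ (v\in m^-), && x_v+\lambda y_v\ \ (v\in u), && x_v\ \ (v\in\ell^+).
\end{align*}
Together they form a basis of the middle term. The arrows of $\ell^-u\,m^+$ carry vectors of the first family to one another, and all other arrows kill them. The same holds for $m^-u\,\ell^+$ and the second family. Hence $c$ is a cocycle exactly when (c) holds, and the middle term is as claimed. \hfill$\Box$

The next proof uses the standard fact that a non-split extension has a smaller endomorphism algebra than the split one, see for example \cite{R}.

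\begin{Proposition}\label{Filtered}
Let $\cL$ be a set of lines closed under smoothing. Suppose that a representation $E$ of $T$ has a finite filtration with factors of the form $k[\ell]$, $\ell\in\cL$. Then $E$ is a finite direct sum of representations of this form.
\end{Proposition}

{\it Proof:} Among all such filtrations $0=E_0\subset\dots\subset E_n=E$, with factors $F_i=E_i/E_{i-1}$, choose one for which $\dim\End(\bigoplus F_i)$ is minimal. It suffices to show that each map $E_j\to F_j$ splits.

If this fails for some $j$, let $i$ be maximal such that $E_j/E_{i-1}\to F_j$ does not split. Then $i<j$ and $E_j/E_i=E_{j-1}/E_i\oplus E'/E_i$ for a subrepresentation $E'$ with $E'/E_i\cong F_j$. Put $N=E'/E_{i-1}$. By the choice of $i$, the sequence
$$0\longrightarrow F_i\longrightarrow N\longrightarrow F_j\longrightarrow0$$
does not split. By Proposition~\ref{ExtLines}, $N$ is a sum of one or two representations $k[\ell]$ with $\ell\in\cL$. Since $E_j/E'\cong E_{j-1}/E_i$, we obtain a new filtration of $E$ in which $F_i$ and $F_j$ are replaced by the summands of $N$. Let $C$ be the sum of the remaining factors. Left exactness of $\Hom$ gives
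$$\dim\End(N\oplus C)\leq\dim\Hom(N\oplus C,F_i\oplus F_j\oplus C)<\dim\End(F_i\oplus F_j\oplus C).$$
The second inequality is strict because the identity of $F_i$ does not extend to $N$. This contradicts minimality. \hfill$\Box$

\section{Classification of extension-closed subcategories}

\begin{Definition}
A set $\cL$ of lines is \emph{saturated} if it is $G$-invariant, closed, and closed under smoothing. A periodic line $\beta\in\cL$ is \emph{interior} if there are $\ell,m\in\cL$ such that $\ell$ crosses $\beta$ and $\beta$ crosses $m$. Otherwise it is \emph{extremal}.

A \emph{parametrised saturated set} is a pair $(\cL,\cP)$ where $\cL$ is saturated and $\cP$ assigns a set $\cP(\beta)$ of parameters to each periodic $\beta\in\cL$. We require that $\cP$ is $G$-equivariant and that $\cP(\beta)$ contains all parameters if $\beta$ is interior. The pair is \emph{reduced} if the finite lines of $\cL$ and the periodic lines with $\cP(\beta)\neq\emptyset$ together are dense in $\cL$.
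\end{Definition}

Let $\md(\cL,\cP)$ be the subcategory of modules whose lines lie in $\cL$ and whose parameters at each periodic $\beta\in\cL$ lie in $\cP(\beta)$. Conversely, for a subcategory $\X$, let $\cL_\X$ be the closure of the set of lines of modules in $\X$. Let $\cP_\X(\beta)$ be the set of parameters at $\beta$ of modules in $\X$.

\begin{Theorem}\label{Main}
Let $\Lambda$ be a string algebra.

(1) If $(\cL,\cP)$ is a parametrised saturated set, then $\md(\cL,\cP)$ is extension-closed.

(2) If $\X$ is extension-closed, then $(\cL_\X,\cP_\X)$ is a reduced parametrised saturated set and $\X=\md(\cL_\X,\cP_\X)$.

These constructions are mutually inverse, inclusion-preserving bijections between the reduced parametrised saturated sets and the extension-closed subcategories of $\md\Lambda$.
\end{Theorem}

We first record two consequences. The proof occupies Section~\ref{ProofSection}. Recall that $\cL(\cS)$ is the smallest saturated set containing the lines of the modules in $\cS$.

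\begin{Corollary}\label{Closure}
Let $\cS$ be a class of modules in $\md\Lambda$.

(1) A string module $M(w)$ lies in $\langle\cS\rangle$ if and only if $w\in\cL(\cS)$. This holds if and only if $w$ is obtained from lines of modules in $\cS$ by finitely many smoothings.

(2) A band module $M(\beta,R_\beta/\p^n)$ lies in $\langle\cS\rangle$ if and only if $\beta$ is an interior line of $\cL(\cS)$, or $\p$ is a parameter at $\beta$ of a module in $\cS$.
\end{Corollary}

{\it Proof:} Assign all parameters to the interior lines of $\cL(\cS)$, and the parameters occurring in $\cS$ to the extremal ones. Call this assignment $\cP$. Theorem~\ref{Main}(1) gives $\langle\cS\rangle\subseteq\md(\cL(\cS),\cP)$. By Theorem~\ref{Main}(2), $\cL_{\langle\cS\rangle}$ is saturated, so it contains $\cL(\cS)$. Interior lines remain interior in a larger set, which gives the reverse inclusion.

Finally, by Lemma~\ref{Local}, $\cL(\cS)$ is the closure of the set of lines obtained by finitely many smoothings. Taking the closure adds no finite line. \hfill$\Box$

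In particular, the strings occurring in $\langle\cS\rangle$ depend neither on the field nor on the parameters of the band modules in $\cS$.

\begin{Corollary}\label{OneBand}
Let $X=M(\beta,R_\beta/\p)$. If $\beta$ crosses no line of its own $G$-orbit, then the indecomposable modules in $\langle X\rangle$ are the $M(\beta,R_\beta/\p^n)$ with $n\geq1$. Otherwise $\langle X\rangle$ contains $M(\beta,V)$ for every finite dimensional $R_\beta$-module $V$.
\end{Corollary}

{\it Proof:} The orbit $G\beta$ is closed, since only finitely many of its lines pass through any vertex. In the first case it is saturated and $\beta$ is extremal. If $\beta$ crosses $g\beta$, then $g^{-1}\beta$ crosses $\beta$, so $\beta$ is interior. \hfill$\Box$

\subsection{Proof of Theorem~\ref{Main}}\label{ProofSection}

We treat lines and parameters separately. For part (1), we locate the lines of an extension by applying Proposition~\ref{Filtered} near finite parts of $T$. We control its parameters using Lemma~\ref{Detect}.

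For part (2), we need to produce extensions in $\X$ from extensions over $T$. The difficulty is that the translates of a cocycle under $G$ interfere with one another. We separate them by using band modules $M(\ell,R_\ell/\p^n)$ with large $n$. A single crossing then yields its smoothing. A linear combination of translated crossings along an interior line yields a band module, whose parameter is determined by the coefficients.

\subsubsection{The lines of an extension}

Let $(\cL,\cP)$ be a parametrised saturated set. Clearly $\md(\cL,\cP)$ is closed under direct summands. Let
$$0\longrightarrow Z\longrightarrow E\longrightarrow Y\longrightarrow0$$
be exact with $Y,Z\in\md(\cL,\cP)$. Let $n$ be a line of $E$, and let $B$ be a finite connected subquiver of $T$ meeting $n$.

In the decompositions (\ref{Decomposition}), let $Y'\subseteq\widetilde Y$ be the sum of the terms whose lines meet $B$. Let $Z'\subseteq\widetilde Z$ be the sum of the terms whose lines miss $B$. Let $E'$ be the quotient by $Z'$ of the preimage of $Y'$ in $\widetilde E$. Then $E'|_B=\widetilde E|_B$, and $E'$ has a finite filtration with factors $k[\ell]$, $\ell\in\cL$. By Proposition~\ref{Filtered}, it is a direct sum of such representations.

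The Krull--Schmidt theorem for representations of $B$ now gives a line $\ell\in\cL$ with $\ell\cap B=n\cap B$. Since $B$ can be arbitrarily large and $\cL$ is closed, $n\in\cL$.

\subsubsection{The parameters of an extension}

Keep the same exact sequence, and let $\beta\in\cL$ be periodic. If $\beta$ is interior there is nothing to check, so suppose that it is extremal.

If no line of $\cL$ crosses $\beta$, then $\Ext^1(\widetilde Y,k[\beta])=0$ by Proposition~\ref{ExtLines}. So we have an exact sequence of $R_\beta$-modules
$$0\to\Hom(\widetilde Y,k[\beta])\to\Hom(\widetilde E,k[\beta])\to\Hom(\widetilde Z,k[\beta])\to0.$$
If $\beta$ crosses no line of $\cL$, then $\Ext^1(k[\beta],\widetilde Z)=0$, and applying $\Hom(k[\beta],-)$ gives a short exact sequence instead. In either case, tensor the sequence with $R_\beta/\p$ and apply Lemma~\ref{Detect}. It follows that every parameter of $E$ at $\beta$ is a parameter of $Y$ or of $Z$. This proves part (1).

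\subsubsection{Realising smoothings}

From now on let $\X$ be extension-closed, and put $\cL=\cL_\X$. For $R=R_\beta$ there are exact sequences
$$0\longrightarrow R/\p^n\longrightarrow R/\p^{n+1}\oplus R/\p^{n-1}\longrightarrow R/\p^n\longrightarrow0.$$
Applying $M(\beta,-)$, we obtain
\begin{equation}\label{Tube}
M(\beta,R_\beta/\p^n)\in\X\quad\text{for all }\p\in\cP_\X(\beta)\text{ and all }n\geq1.
\end{equation}

\begin{Lemma}\label{Realise}
Let $\ell$ and $m$ be lines of modules in $\X$. Suppose that either

(i) $H=\{1\}$ and $B$ is a finite connected subquiver of $T$; or

(ii) $H=G_\beta$ and $B=\beta$, for a periodic line $\beta$ with $\ell,m\notin G\beta$.

Put $M=\bigoplus_{h\in H}k[h\ell]$ and $N=\bigoplus_{h\in H}k[hm]$. Let $c$ be a cocycle of finite support from $k[\ell]$ to $N$, and let $F$ be the extension of $M$ by $N$ defined by $\sum_{h\in H}hc$. Then there is $E\in\X$ such that $F|_B$ is an $H$-equivariant direct summand of $\widetilde E|_B$.
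\end{Lemma}

{\it Proof:} In both cases $H$ acts freely on the sets of lines $G\ell$ and $Gm$. Choose a finite subset $H_0\subseteq H$ containing $1$ such that $c$ takes values in $\bigoplus_{h\in H_0}k[hm]$. Let $\Gamma_0$ be the set of $g\in G$ which carry some arrow in the support of $c$ into $B$, and put $\Gamma=H\cup\Gamma_0H_0$. As $B$ has finitely many $H$-orbits of arrows, $\Gamma$ is a finite union of cosets $Hg$.

A set $G_\ell\cap g_1^{-1}Hg_2$ has at most one element, because $G_\ell\cap g_2^{-1}Hg_2$ is trivial. Hence $K_\ell=G_\ell\cap\Gamma^{-1}\Gamma$ is finite. So is $K_m=G_m\cap\Gamma^{-1}\Gamma$.

Choose an indecomposable $Z\in\X$ and a vector $z\in Z(m)$ such that the vectors $az$, $a\in K_m$, are linearly independent. If $m$ is finite, take $Z=M(m)$ and $z\neq0$. If $m$ is periodic, then (\ref{Tube}) allows us to take for $Z(m)$ a cyclic $R_m$-module of arbitrarily large dimension, and for $z$ a generator. The dual of $R_\ell/\p^n$ is also cyclic. So in the same way we can choose an indecomposable $Y\in\X$ and $\varphi\in Y(\ell)^*$ such that the $a\varphi$, $a\in K_\ell$, are linearly independent.

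If $g,g'\in\Gamma$ and $gm=g'm$, then $g^{-1}g'\in K_m$. So for each line $m'$, the vectors $gz$ with $g\in\Gamma$ and $gm=m'$ are linearly independent in $Z(m')$. Choose a complement to their span. Similarly, for each line $\ell'$, the functionals $g\varphi$ with $g\in\Gamma$ and $g\ell=\ell'$ are linearly independent. Choose vectors $y_g\in Y(\ell')$ dual to them, and take the common kernel of the functionals as a complement. Since $H$ acts freely on the lines concerned, all these choices can be made $H$-equivariantly. We obtain $H$-equivariant decompositions
$$\widetilde Y=Y'\oplus\bigoplus_{g\in\Gamma}k[g\ell]\otimes y_g,\qquad
\widetilde Z=Z'\oplus\bigoplus_{g\in\Gamma}k[gm]\otimes gz.$$
The terms with $g\in H$ form copies of $M$ and $N$.

Let $c'$ be the cocycle from $\widetilde Y$ to $\widetilde Z$ obtained from $c$ by composing with the projection $\widetilde Y\to k[\ell]$ given by $\varphi$ and with the inclusion $N\to\widetilde Z$. It has finite support, so $\sum_{g\in G}gc'$ is a well-defined $G$-invariant cocycle. This cocycle defines an extension $E$ of $Y$ by $Z$ in $\md\Lambda$, and $E\in\X$.

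On $B$, only the terms with $g\in\Gamma_0$ contribute. Such a term $gc'$ vanishes on all the displayed summands of $\widetilde Y$ except the one indexed by $g$. It takes values in the summands of $\widetilde Z$ indexed by $gH_0$. These indices lie in $H$ if $g\in H$, and outside $H$ otherwise. So over $B$ the cocycle is block diagonal, with one block formed by the summands indexed by $H$. That block is $F|_B$. \hfill$\Box$

Suppose that $\ell$ and $m$ are lines of modules in $\X$ and that $\ell$ crosses $m$. Let $n$ be a line of the smoothing, and let $B$ be a finite connected subquiver meeting $n$. Apply case (i) of the lemma to the cocycle in Proposition~\ref{ExtLines}. By the Krull--Schmidt theorem, $n$ agrees on $B$ with a line of a module in $\X$. Hence $n\in\cL$. By Lemma~\ref{Local}, the same conclusion holds for arbitrary crossing lines $\ell,m\in\cL$. Thus $\cL$ is saturated.

\subsubsection{Realising parameters on interior lines}

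Let $\beta\in\cL$ be interior and let $\sigma$ generate $G_\beta$. We label the ends of segments of $\beta$ so that $\sigma$ translates in the direction $+$. Let $\p=(f)$ be any parameter, where
$$f=f_0+f_1\sigma+\dots+f_e\sigma^e,\qquad e\geq1,\quad f_0f_e\neq0.$$
We show that $\p\in\cP_\X(\beta)$.

\emph{Step 1: Long overlaps.} Let $\ell=\ell^-u\,\ell^+\in\cL$ cross $\beta=\beta^-u\,\beta^+$. Then $\ell'=\ell^-u\,\beta^+$ lies in $\cL$, and $\sigma^{-i}\ell'\to\beta$ as $i\to\infty$. By Lemma~\ref{Local}, $\ell$ crosses $\sigma^{-i}\ell'$ in $u$ for large $i$. Smoothing gives the line
$$(\sigma^{-i}\ell^-)\,u_i\,\ell^+\in\cL,$$
where $u_i$ is the smallest segment of $\beta$ containing $\sigma^{-i}u$ and $u$. This line crosses $\beta$ in $u_i$; the two lines required in (c) are $\sigma^{-i}\ell'$ and $\beta^-u\,\ell^+$. Exchanging the roles of the two lines in each crossing, we see likewise that $\beta$ crosses lines of $\cL$ in arbitrarily long overlaps. By Lemma~\ref{Local}, in both statements we may take lines of modules in $\X$.

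Only finitely many $G_\beta$-orbits of lines in $G\beta$ meet $\beta$. So a line whose intersection with $\beta$ is finite and sufficiently long does not lie in $G\beta$.

\emph{Step 2: The extension.} Choose a line $m\notin G\beta$ of a module in $\X$ such that $\beta$ crosses $m$, in an overlap $K$. Then choose a line $\ell\notin G\beta$ of a module in $\X$ which crosses $\beta$ in an overlap $J$. Taking $J$ long and translating by a power of $\sigma$, we may assume that $\ell$ agrees with $\beta$ within distance $r$ of $K,\sigma K,\dots,\sigma^eK$. By Lemma~\ref{Local}, $\ell$ crosses $\sigma^jm$ in $\sigma^jK$ for $0\leq j\leq e$.

Let $\alpha$ be the arrow of $\beta$ at the end $+$ of $K$. The proof of Proposition~\ref{ExtLines} provides a cocycle $c_j$ of finite support from $k[\ell]$ to $k[\sigma^jm]$ which equals $1$ on $\sigma^j\alpha$ and vanishes on the other arrows of $\beta$. Apply case (ii) of Lemma~\ref{Realise} to $c=\sum_jf_jc_j$, and let $M,N,F,E$ be as in that lemma.

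\emph{Step 3: Its parameter.} We have $M|_\beta=\bigoplus_ik[\sigma^iJ]$ and $N|_\beta=\bigoplus_ik[\sigma^iK]$. The two arrows of $\beta$ adjacent to $J$ point away from $J$. So $\Hom(k[\beta],k[J])$ is spanned by the canonical surjection $q$. The two arrows of $\beta$ adjacent to $K$ point towards $K$. So $\Hom(k[\beta],k[K])=0$, and $\Ext^1(k[\beta],k[K])$ has as a basis the cocycle $\xi$ with value $1$ on $\alpha$ and $0$ elsewhere. This gives an exact sequence of $R_\beta$-modules
$$0\longrightarrow\Hom(k[\beta],F|_\beta)\longrightarrow\prod_{i\in\Z}k\,\sigma^iq\stackrel{\partial}{\longrightarrow}\prod_{i\in\Z}k\,\sigma^i\xi.$$
Pulling back the cocycle $\sum_i\sigma^ic$, we find
$$\partial\Big(\sum_ia_i\,\sigma^iq\Big)=\sum_{i,j}a_if_j\,\sigma^{i+j}\xi.$$
Thus $\partial$ is multiplication by $f$ on $k^\Z$. Its kernel has dimension $e$ and is annihilated by $\p$. By Lemma~\ref{Realise}, this kernel is a direct summand of the $R_\beta$-module $U=\Hom(k[\beta],\widetilde E|_\beta)$. Hence $U/\p U\neq0$, and Lemma~\ref{Detect} shows that $\p$ is a parameter of $E\in\X$ at $\beta$.

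\subsubsection{The bijection}

We have shown that $(\cL_\X,\cP_\X)$ is a parametrised saturated set. It is reduced by definition, and $\X\subseteq\md(\cL_\X,\cP_\X)$. A finite line $w\in\cL_\X$ is isolated, so it is a line of a module in $\X$, and $M(w)\in\X$. Together with (\ref{Tube}), this gives the reverse inclusion and proves part (2).

Finally, the lines of the modules in $\md(\cL,\cP)$ are exactly the finite lines of $\cL$ and the periodic lines with $\cP(\beta)\neq\emptyset$. Their parameters are exactly those in $\cP$. So a reduced pair is recovered from $\md(\cL,\cP)$. Both constructions evidently preserve inclusions. \hfill$\Box$

\section{Deciding membership in an extension closure}

The smoothings in Corollary~\ref{Closure} take place in an infinite tree and may involve infinite lines. In this section we replace both criteria by finite ones. We fix a class $\cS$ of modules.

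\subsection{String modules}

Let $w$ be a finite line. Let $B$ be the union of $w$ with all directed paths of length at most $r$ which contain no relation and which start or end at a vertex of $w$. By (S2), $B$ is obtained from $w$ by attaching one directed path for each arrow adjacent to $w$. We call these paths the \emph{legs}.

The \emph{trace} of a line $\ell$ meeting $w$ is the line $\ell\cap B$. A crossing is \emph{on $w$} if its overlap meets $w$ or its arrow lies in $w$. Start with the traces of those lines of modules in $\cS$ which meet $w$, and close this set under smoothing crossings on $w$. Denote the result by $\cW(w)$. Its members are lines in $B$ which meet $w$.

\begin{Proposition}\label{StringTest}
(1) Every member of $\cW(w)$ is the trace of a line in $\cL(\cS)$.

(2) Every line $n\in\cL(\cS)$ meeting $w$ contains some $x\in\cW(w)$ with $x\cap w=n\cap w$.

In particular, $w\in\cL(\cS)$ if and only if $w\in\cW(w)$. Moreover, $w$ is contained in a line of $\cL(\cS)$ if and only if it is contained in a member of $\cW(w)$.
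\end{Proposition}

{\it Proof:} (1) Suppose that $x=\ell\cap B$ crosses $y=m\cap B$ on $w$. It suffices to show that $\ell$ crosses $m$ in the same overlap or arrow, since smoothing then commutes with taking traces.

If the crossing is in an arrow $\alpha$, then neither $\ell$ nor $m$ contains $\alpha$, so they are disjoint. A relation in $\ell\cup\alpha\cup m$ would consist of a path in $\ell$, the arrow $\alpha$ and a path in $m$. It would thus lie in $B$, and hence in $x\cup\alpha\cup y$, which is impossible.

If the crossing is in an overlap $u$, then each end of $u$ contains an arrow of $B$ lying in exactly one of $\ell$ and $m$. Hence $\ell\cap m=u$ and (a) holds, and (b) follows from $(*)$. A relation violating (c) would pass through a vertex of $u\cap w$. That vertex would cut it into a path in $\ell$ and a path in $m$. So it would lie in $B$, contradicting (c) for $x$ and $y$.

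(2) Say that $x$ \emph{supports} $n$ if $x\in\cW(w)$, $x\subseteq n$ and $x\cap w=n\cap w$. Consider the set of lines which miss $w$ or are supported. It contains the lines of the modules in $\cS$. It is closed, because membership depends only on the intersection with $B$. So it suffices to show that it is closed under smoothing. Let $\ell$ and $m$ be lines in this set such that $\ell$ crosses $m$.

\emph{Case 1:} The crossing is not on $w$. Let $n$ be a line of the smoothing which meets $w$.

For a crossing in an arrow, $w$ meets only one of $\ell$ and $m$, and a support of that line supports $n$. For a crossing in an overlap $u$, the intersection $n\cap w$ lies in one of $\ell^\pm$, $m^\pm$. Suppose that it lies in $\ell^-$; the other cases are analogous. Then $n\cap w=\ell\cap w$. Let $x$ support $\ell$. If $x$ met $\ell^+$, then both arrows of $\ell$ adjacent to $u$ would lie in a single leg. This is impossible, since both point towards $u$ and legs are directed. So $x\subseteq\ell^-u$, and $x$ supports $n$.

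In the remaining cases both lines meet $w$. Let $x$ support $\ell$ and let $y$ support $m$.

\emph{Case 2:} The crossing is in an arrow $\alpha$ of $w$. Then $x$ crosses $y$ in $\alpha$, and $x\cup\alpha\cup y$ supports $\ell\cup\alpha\cup m$.

\emph{Case 3:} The crossing is in an overlap $u$ meeting $w$. Both $x$ and $y$ contain $u\cap w$. Say that an end $\varepsilon$ of $u$ is \emph{passed} if $x$ meets $\ell^\varepsilon$ or $y$ meets $m^\varepsilon$.

Suppose that the end $+$ is not passed. Then $\ell^+$ and $m^+$ miss $w$. So $x$ supports $\ell^-u\,m^+$ and $y$ supports $m^-u\,\ell^+$. The case where the end $-$ is not passed is symmetric.

Suppose that both ends are passed. We claim that $x$ crosses $y$ in $u'=x\cap y\subseteq u$. We check (a) and (b) at the end $+$ when $x$ meets $\ell^+$; the other cases are symmetric or dual. If $y$ reaches the last vertex of $u$ in the direction $+$, the conditions are inherited from $\ell$ and $m$. Otherwise $y$ stops at an earlier vertex $v$, and the next vertex of $u$ is not in $w$. The part of $x$ from $v$ onwards then lies in a single leg. It includes the arrow of $\ell$ at the end $+$ of $u$, which points back towards $v$. As the leg is directed, the arrow of $x$ at the end $+$ of $u'$ points towards $u'$, as required.

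Finally, $x^-u'y^+$ and $y^-u'x^+$ are contained in $\ell^-u\,m^+$ and $m^-u\,\ell^+$, respectively, and have the same intersections with $w$. So (c) holds, and the smoothing of $x$ and $y$ supports the smoothing of $\ell$ and $m$.

The last assertions follow from (1) and (2). Here we use that $B$ contains all arrows adjacent to $w$, so that the only line with trace $w$ is $w$ itself. \hfill$\Box$

\subsection{Band modules}

\begin{Proposition}\label{BandTest}
Let $\beta$ be a periodic line of period $d$.

(1) If a line of $\cL(\cS)$ crosses $\beta$, then so does a line of a module in $\cS$. The same holds for lines crossed by $\beta$.

(2) Let $\ell,m\in\cL(\cS)$ be such that $\ell$ crosses $\beta$ and $\beta$ crosses $m$, in overlaps with at most $D$ vertices. Let $w$ be a segment of $\beta$ with $D+2d+2r$ vertices. Then $\beta\in\cL(\cS)$ if and only if $w$ is contained in a line of $\cL(\cS)$.
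\end{Proposition}

{\it Proof:} (1) The set of lines which do not cross $\beta$ is closed by Lemma~\ref{Local}. It is closed under smoothing by Proposition~\ref{ExtLines}, because $\Ext^1(-,k[\beta])$ is half exact. So if it contains the lines of the modules in $\cS$, it contains $\cL(\cS)$. The second assertion is dual.

(2) One implication is trivial. For the other, it suffices to find lines of $\cL(\cS)$ containing arbitrarily long segments of $\beta$, since suitable translates of them converge to $\beta$. Call a finite segment of $\beta$ \emph{mixed} if one of the two adjacent arrows of $\beta$ points towards it and the other points away from it.

Suppose first that some $n\in\cL(\cS)$ meets $\beta$ in a mixed segment $J$ with at least $d+r$ vertices. Then $n\cap\sigma n=J\cap\sigma J$ has at least $r$ vertices. At one end of this overlap $n$ continues along $\beta$, and at the other end $\sigma n$ does. Exactly one of these two arrows points towards the overlap. By $(*)$ and Remark~\ref{Long}(2), one of $n$ and $\sigma n$ crosses the other. The smoothing contains a line meeting $\beta$ in the longer mixed segment $J\cup\sigma J$. Repeating this step gives arbitrarily long segments.

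Now let $n\in\cL(\cS)$ contain $w$. We may assume that $J=n\cap\beta$ is finite and not mixed. Suppose that both adjacent arrows of $\beta$ point away from $J$. Translate $m$ by a power of $\sigma$ so that $J$ extends beyond $K=m\cap\beta$ in the direction $+$ by at least $r$ and fewer than $r+d$ vertices. Let $J'$ be obtained from $J$ by deleting these vertices. Then $J'$ has more than $D+d+r$ vertices, so $n$ agrees with $\beta$ within distance $r$ of $K$. By Lemma~\ref{Local}, $n$ crosses $m$. The line $n^-K\,m^+$ meets $\beta$ in the mixed segment $J'$, and the previous paragraph applies. If both adjacent arrows point towards $J$, we argue in the same way with $\ell$ in place of $m$. \hfill$\Box$

In the following statement, the input consists of the quiver, its relations, and the strings and bands written out as words, together with the band parameters.

\begin{Theorem}\label{Algorithm}
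Given a string algebra, a finite list $\cS$ of string and band modules and a string or band module $X$, one can decide whether $X\in\langle\cS\rangle$ in polynomial time, apart from comparing the parameter of $X$ with those in $\cS$.
\end{Theorem}

{\it Proof:} If $w$ has $N$ vertices, then $B$ has at most $N(4r+1)$ vertices. A line in $B$ is determined by its two extreme vertices, so there are polynomially many. The lines of $\cS$ through a given vertex are read off from the positions in the input words. Hence $\cW(w)$ can be computed in polynomial time, by smoothing until no new line appears. For $X=M(w)$, Corollary~\ref{Closure} and Proposition~\ref{StringTest} give the result.

Let $X$ be a band module on a line $\beta$ of period $d$. By Corollary~\ref{Closure}, after comparing parameters it remains to decide whether $\beta$ is an interior line of $\cL(\cS)$. A periodic line $\beta'\neq\beta$ of period $d'$ shares at most $dd'$ vertices with $\beta$. Indeed, otherwise translations of length $dd'$ along the two lines would agree on a vertex, and so be equal.

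We can therefore find in polynomial time all crossings of $\beta$ with lines of modules in $\cS$, up to the action of $G_\beta$. If they do not occur in both directions, then $\beta$ is not interior, by Proposition~\ref{BandTest}(1). If they do, Proposition~\ref{BandTest}(2) provides a segment $w$ of polynomial length. By Proposition~\ref{StringTest}, $\beta$ is then interior exactly when some member of $\cW(w)$ contains $w$. \hfill$\Box$

\section{Examples}

\subsection{The Kronecker algebra}

Here $T$ has vertex set $\Z$, with arrows from each odd integer to its two neighbours, and $G$ acts by even translations. The lines are the intervals, and $\beta=T$ is the only periodic line. The finite intervals with two even endpoints give the preprojective modules, and they are the lines crossed by $\beta$. Those with two odd endpoints give the preinjective modules, and they are the lines crossing $\beta$. Each of the three possible behaviours of a band in a saturated set already occurs.

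Let $\cS=\{M([0,1])\}$. Smoothing produces exactly the finite intervals with even left endpoint and odd right endpoint. So $\beta$ lies in $\cL(\cS)$, as a limit. It is extremal, and $\langle\cS\rangle$ contains no band module.

Let $\cS=\{M([0,0]),M(\beta,R_\beta/\p)\}$. Smoothing $\beta$ with $[0,0]$ gives the two half-lines ending at $0$. Smoothing $[0,\infty)$ with $[2n,2n]$ then gives $[0,2n]$. Thus $\cL(\cS)$ consists of all intervals whose finite endpoints are even. Again $\beta$ is extremal. The indecomposable modules in $\langle\cS\rangle$ are the preprojective modules and the band modules with the single parameter $\p$.

Finally, let $\cS$ contain a preprojective and a preinjective indecomposable module. Suitable translates of their lines cross in an arrow. The resulting interval can be joined by arrows to its own translates indefinitely, so $\beta\in\cL(\cS)$. Now $\beta$ is interior, and $\langle\cS\rangle$ contains every band module.

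\subsection{The Gelfand--Ponomarev algebra}

Let $\Lambda=k[x,y]/(xy)$, and for $\lambda\in k^*$ let $X_\lambda=\Lambda/(x-\lambda y)$. This is a band module for the band $xy^{-1}$. Let $\beta$ be one of its lines. Each arrow of $T$ lies on exactly one translate of $\beta$. At each sink of $\beta$, one other translate has a source, and $\beta$ crosses it in this vertex. The two lines of the smoothing contain lifts of $x^2$ and $y^2$, respectively. By Corollary~\ref{OneBand}, $\langle X_\lambda\rangle$ contains $X_\mu$ for every $\mu\in k^*$.

In this small case the conclusion can be checked by hand. Put $a=x-\lambda y$, $b=x-\mu y$ and $b'=x-\lambda^2\mu^{-1}y$, so that $a^2=bb'$. As $a$ is not a zero divisor, the cokernel of
$$\begin{pmatrix}a^2&b\\0&a^2\end{pmatrix}$$
is filtered by four copies of $X_\lambda$. Row and column operations transform this matrix into $\operatorname{diag}(b,a^2b')$, so $X_\mu$ is a direct summand of the cokernel.

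Now regard $X_\lambda$ as a module over the string algebra $k[x,y]/(xy,x^2)$, which is not gentle. The overlaps are unchanged, but condition (c) of Definition~\ref{Crossing} fails for each of them because $x^2$ is a relation. Over this algebra, $\langle X_\lambda\rangle$ consists only of direct sums of band modules with the same band and the same parameter as $X_\lambda$.

\end{document}
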